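# Differential game invariants by sample and hold: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Platzer's *Differential Hybrid Games* asserts the soundness of the differential game invariant rule DGI. Its proof uses viscosity solutions of Isaacs equations. We replace that proof by a short argument using a Lebesgue number and the chain rule. We also show that the theorem is false as stated: it can fail at initial states where a non-strict inequality of the invariant holds with equality. Our argument proves it at all other states, and at every state when the invariant is open. With a decidable side condition on the non-strict inequalities, it proves the original conclusion for all invariants and all states. We also prove a stronger form of the companion rule for differential game variants.

## 1. The theorem and its status

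### Games

Let $Y,Z$ be nonempty compact subsets of Euclidean spaces. Demon chooses $y$ and Angel chooses $z$ in
$$x'(t)=f(x(t),y(t),z(t)),\qquad x(0)=\xi\in\mathbb R^n,\qquad 0\le t\le T. \tag{1}$$
We assume that $f$ is continuous, locally Lipschitz in $x$ uniformly in $(y,z)$, and satisfies $|f|\le C(1+|x|)$. This includes the setting of [8], whose rules assume a bounded $f$ built from polynomials, min and max. Variables without a differential equation are fixed at their initial values. The horizon $T=0$ is trivial, so we take $T>0$.

A *control* is a measurable map from $[0,T]$ to $Y$ or $Z$. A *strategy* $\beta$ for Angel maps $Y$-controls to $Z$-controls and is nonanticipative: if $y=\hat y$ a.e. on $[0,s]$, then $\beta(y)=\beta(\hat y)$ a.e. on $[0,s]$. Given $\xi,T,\beta$, the *response* $x_y$ is the absolutely continuous solution of (1) with $z=\beta(y)$.

We use two standard consequences of Carathéodory's existence and uniqueness theorem and the growth bound.

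- **(R1)** There are a closed ball $K$ and a number $M>0$, depending only on $f,\xi,T$, such that all solutions of (1) stay in $K$ and are $M$-Lipschitz.
- **(R2)** If $y=\hat y$ a.e. on $[0,s]$, then $x_y=x_{\hat y}$ on $[0,s]$. This follows from nonanticipation and uniqueness.

### The rule

An invariant $F$ is a formula built with $\wedge$ and $\vee$ from finitely many *atoms*. Each atom is either *strict*, $g_i>0$, or *non-strict*, $g_i\ge0$. The $g_i$ are polynomials in [8]; we only need them to be $C^1$. We write $g=0$ as $g\ge0\wedge-g\ge0$, and $g\neq0$ as $g>0\vee-g>0$. We identify $F$ with the set it defines.

Put
$$\ell_i(x,a)=\min_{z\in Z}\ \nabla g_i(x)\cdot f(x,a,z)\qquad(a\in Y).$$
This function is continuous because $Z$ is compact. The syntactic derivative of [8, Definition 6] turns both connectives into $\wedge$ and both kinds of atom into $g_i'\ge0$. The premise of DGI is therefore exactly
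$$\forall x\ \ \exists a\in Y\ \ \forall i:\quad \ell_i(x,a)\ge0. \tag{P}$$
By [8, Definition 5], its conclusion says that every $\xi\in F$ satisfies
$$\forall T\ \ \forall\beta\ \ \exists y\ \ \forall t\in[0,T]:\quad x_y(t)\in F. \tag{C}$$
The main theorem [8, Theorem 23] asserts that (P) implies (C) for every $F$ and every $\xi\in F$.

### Previous work

Platzer's proof [8, §§5.2–5.6] is the only proof of this rule that I know. It shows that a minimum of some of the $g_i$ is a viscosity subsolution of the lower Isaacs equation. It then uses the Evans–Souganidis representation of the value [5], a comparison theorem, an auxiliary "frozen" game for early stopping, and a lemma on attainment of the value.

The closest geometric result is Cardaliaguet's characterization of leadership domains [2, Theorem 2.3]; see [3, Definition 2 and Lemma 3] for the case of a smooth boundary. It gives a condition on the normals of a closed set under which Demon can stay within any positive distance of the set for any finite time. Cardaliaguet also shows that this tolerance cannot be dropped in general. More recently, Hirsch, McEneaney, Fisac, Tomlin and Herbert [6] gave counterexamples to standard claims about zero level sets in Hamilton–Jacobi reachability. Approximate invariance and the difficulty at the boundary are thus known phenomena.

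Sample-and-hold controls and their limiting motions are due to Krasovskii and Subbotin [7]; see also [4]. Feedback that is constant on the members of an open cover appears in [1].

### What is new

1. **A direct proof (§2).** One covering lemma handles all Boolean combinations and all stopping times at once. No value function, PDE, nonsmooth calculus, normal cone or earlier invariance theorem is used.
2. **A correction (§3).** The unrestricted theorem is false, so it has no proof at its stated strength. It fails even for an affine game in one dimension. I have not found this reported for DGI.
3. **A repaired rule (§4).** It has the original conclusion and semantics, applies to every $F$, and has a decidable premise.
4. **A stronger variant rule (§5).** It removes a quantifier restriction that [8] imposes to simplify its proof.

## 2. The proof

**Lemma 1.** *Let $(U_a)_{a\in Y}$ be an open cover of $\mathbb R^n$. For all $\xi,T,\beta$ there is a piecewise constant control $y$ such that*
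$$x_y(t)\in U_{y(t)}\qquad\text{for all }t\in[0,T).$$

*Proof.* By the Lebesgue number lemma there is $r>0$ such that, for each $p\in K$, the closed ball of radius $r$ about $p$ lies in some $U_{a(p)}$. Choose $N$ with $MT/N\le r$, and put $t_k=kT/N$.

For $k=0,\dots,N-1$, suppose $y$ has been defined on $[0,t_k)$. By (R2), the point $p_k=x_y(t_k)$ does not depend on how $y$ is continued. Set $y=a(p_k)$ on $[t_k,t_{k+1})$. The value $y(T)$ is arbitrary.

For $t\in[t_k,t_{k+1})$, (R1) gives $|x_y(t)-p_k|\le r$. Hence $x_y(t)\in U_{a(p_k)}=U_{y(t)}$. ∎

**Theorem 2.** *Assume (P). Fix $\xi\in F$, $T$ and $\beta$. For every $\varepsilon>0$ there is a piecewise constant control $y$ with*
$$g_i(x_y(t))\ \ge\ g_i(\xi)-\varepsilon t\qquad\text{for all }i\text{ and all }t\in[0,T]. \tag{2}$$
*Consequently:*

- **(a)** *If no non-strict atom has $g_i(\xi)=0$, some response stays in $F$.*
- **(b)** *In all cases, some uniform limit of responses stays in $F$.*
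- **(c)** *For every open set $O\supseteq F$, some response stays in $O$. In particular, DGI is sound whenever $F$ is open.*

*Proof.* The sets
$$U_a=\{x:\ \ell_i(x,a)>-\varepsilon\text{ for all }i\}$$
are open, and they cover $\mathbb R^n$ by (P). Take $y$ from Lemma 1. Each $g_i\circ x_y$ is Lipschitz, and the chain rule gives
$$\frac{d}{dt}\,g_i(x_y(t))\ \ge\ \ell_i(x_y(t),y(t))\ >\ -\varepsilon\qquad\text{a.e.}$$
Integrating proves (2).

Since $F$ is built with $\wedge$ and $\vee$, it stays true along any path on which all initially true atoms stay true.

(a) Every atom true at $\xi$ has $g_i(\xi)>0$. Choose $\varepsilon$ so that $\varepsilon T$ is smaller than each of these finitely many numbers. By (2), these atoms stay true.

(b) Take responses satisfying (2) for $\varepsilon=1,\frac12,\frac13,\dots$. By (R1) and the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $\bar x$. Then $g_i(\bar x(t))\ge g_i(\xi)$ for all $i$ and $t$, so $\bar x$ stays in $F$.

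(c) The image of $\bar x$ is a compact subset of $O$. Every response sufficiently close to $\bar x$ therefore stays in $O$. ∎

The argument is short because (P) holds at every point, including points outside $F$. Demon never has to steer back towards a set. He only has to update his action often enough. His rule $p\mapsto a(p)$ and his sampling times do not depend on $\beta$.

In (a), atoms with $g_i\equiv0$ can be ignored, since their truth value never changes. For polynomial atoms, the published conclusion therefore holds for every $F$ outside the zero set of a nonzero polynomial. That set is nowhere dense and has measure zero.

Part (b) shows that the unrestricted rule is sound if uniform limits of responses are admitted as plays, in the manner of [7]. Under the semantics of [8], it gives the published conclusion against every $\beta$ whose set of responses is closed under uniform limits.

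## 3. The unrestricted theorem is false

Let $\sigma(a)=1$ for $a\ge0$ and $\sigma(a)=-1$ for $a<0$. Both examples below have $Y=Z=[-1,1]$, a bounded Lipschitz $f$, and a closed $F$. They satisfy the well-definedness condition of [8, Lemma 4].

**Example 1.** Take
$$x'=2y+z,\qquad F\equiv(-x^2\ge0).$$
The premise holds: with $a=-\sigma(x)$, every $z\in Z$ satisfies
$$-2x(2a+z)=4|x|-2xz\ge0.$$
Let Angel play $\beta(y)(t)=\sigma(y(t))$. This is a strategy, because $\sigma$ is Borel and is applied pointwise. Every response satisfies $|x_y'|=2|y|+1\ge1$ a.e. No response from $\xi=0$ can therefore stay in $F=\{0\}$. So (P) holds and (C) fails.

The failure does not need an opponent. With $Y=\{-1,1\}$ and $Z=\{0\}$, the premise still holds and $|x_y'|=2$ a.e.

**Example 2.** The rule fails even when $F$ is a half-plane and the witness in (P) is a Lipschitz function of the state. Put $\kappa(w)=\max(-1,\min(1,w))$ and take
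$$u'=-(y-\kappa(w))^2,\qquad w'=z,\qquad F\equiv(u\ge0).$$
The premise holds with $a=\kappa(w)$. Start at the origin, and let Angel play $\beta(y)(t)=-\sigma(y(t))$.

Suppose some response had $u(T)\ge0$. Then $y=\kappa(w)$ a.e., so $w'=-\sigma(w)$ a.e. This gives $(w^2)'=-2|w|\le0$, and hence $w\equiv0$. That contradicts $|w'|=1$ a.e. Thus every response has $u(T)<0$.

**The error in [8].** Lemma 10 of [8] ("Closed signs of values") claims that if the lower value is nonnegative, then Demon can obtain a nonnegative payoff against each strategy. Example 2 refutes this for the bounded Lipschitz payoff $\kappa(u)$. By (2) and $u\le0$,
$$\inf_\beta\sup_y\kappa(u(T))=0,$$
yet every payoff against the strategy above is negative.

The proof of that lemma treats the measurable controls as a closed subset of the compact product space $Y^{[0,T]}$. They are sequentially closed, but they are also dense, because step functions interpolate any finite set of values. They are therefore not closed when $Y$ has more than one point.

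## 4. A sound rule for all invariants

It suffices to require that, where a non-strict atom holds with equality, Demon's witness also works at nearby points.

> **(P⁺)** For every $x$ there is $a\in Y$ such that, for every $i$:
>
> - $\ell_i(x,a)\ge0$;
> - if atom $i$ is non-strict and $g_i(x)=0$, then $\ell_i(\cdot,a)\ge0$ on a neighbourhood of $x$.

When all atoms are strict, (P⁺) is just (P). The extra requirement is automatic wherever $\ell_i(x,a)>0$. It is also automatic when the witness in (P) does not depend on $x$. For the semialgebraic data of [8], (P⁺) is a first-order statement of real arithmetic, so it is decidable just as (P) is.

**Theorem 3.** *If (P⁺) holds, then (C) holds for every $\xi\in F$.*

*Proof.* Fix $\xi\in F$, $T$ and $\beta$. Choose $\varepsilon>0$ such that $\varepsilon T<g_i(\xi)$ for every strict atom true at $\xi$. Define
$$e_i(x)=\begin{cases}\varepsilon&\text{if atom $i$ is strict,}\\ |g_i(x)|&\text{if atom $i$ is non-strict.}\end{cases}$$
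Let $U_a$ be the interior of $\{x:\ \ell_i(x,a)\ge-e_i(x)\text{ for all }i\}$.

These sets cover $\mathbb R^n$. Indeed, given $x$, take $a$ from (P⁺). If $e_i(x)>0$, the $i$th inequality is strict at $x$ and so holds nearby. If $e_i(x)=0$, it holds nearby by the second clause of (P⁺).

Take $y$ from Lemma 1 and put $h_i=g_i\circ x_y$. Then $h_i'\ge-e_i\circ x_y$ a.e. Initially true strict atoms stay true by the choice of $\varepsilon$.

For an initially true non-strict atom we have $h_i(0)\ge0$ and $h_i'\ge-|h_i|$ a.e. Suppose $h_i(t)<0$, and let $s$ be the last zero of $h_i$ before $t$. On $(s,t)$ we have $h_i'\ge h_i$ a.e., so $\exp(-\tau)h_i(\tau)$ is nondecreasing on $[s,t]$. This gives $h_i(t)\ge0$, a contradiction.

All initially true atoms stay true, and so does $F$. ∎

**The examples of [8, §4] remain true.** Its strict invariants are covered by Theorem 2. The strength game and the Zeppelin's tangent half-planes have constant witnesses, so Theorem 3 covers them.

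The remaining invariants are $|m-l|^2\ge1$ in the pursuit game and $|x|^2\ge c^2$ for the Zeppelin with a strong propeller. Let $\nu$ be the initial unit direction of $m-l$ or $x$, respectively. Apply Theorem 3 to the half-space $\nu\cdot(m-l)\ge1$ or $\nu\cdot x\ge c$, with constant witness $a=\nu$. The speed assumptions of those examples give the premise. Each half-space contains the initial state and lies in the desired invariant.

## 5. Differential game variants

The companion rule DGV [8, Theorem 24] gives Angel a way to reach $\{g\ge0\}$. Its premise is (3) below with the more restrictive order $\exists z\,\forall a$ in place of $\forall a\,\exists z$. The next theorem therefore contains it in full.

**Theorem 4.** *Let $g$ be $C^1$, and put $L(x,a,z)=\nabla g(x)\cdot f(x,a,z)$. Suppose there is $\varepsilon>0$ such that, for every $x$ with $g(x)\le0$,*
$$\forall a\in Y\ \ \exists z\in Z:\quad L(x,a,z)\ge\varepsilon. \tag{3}$$
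*Then for every $\xi$ there are $T$ and $\beta$ such that every response satisfies $g(x_y(t))\ge0$ for some $t\in[0,T]$.*

*Proof.* If $g(\xi)\ge0$, take $t=0$. Otherwise put $T=-2g(\xi)/\varepsilon$, and take $K,M$ from (R1). By uniform continuity on $K\times Y\times Z$, there is $r>0$ such that moving $x$ or $z$ by at most $r$ changes $L$ by at most $\varepsilon/4$. Choose $z_1,\dots,z_m\in Z$ such that every point of $Z$ is within $r$ of one of them. Choose a grid $t_k=kT/N$ with $MT/N\le r$.

Given $y$, define $\beta(y)$ and the solution $x$ one interval at a time. For $t\in[t_k,t_{k+1})$, let $\beta(y)(t)$ be the first $z_j$ that maximizes $L(x(t_k),y(t),z_j)$. On each interval this is a Borel function of $y(t)$, so $\beta(y)$ is measurable. If two controls agree a.e. on $[0,s]$, induction on $k$ shows that their sampled states agree for $t_k\le s$ and that their outputs agree a.e. on $[0,s]$. Hence $\beta$ is a strategy.

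Suppose $g(x(t))<0$ throughout $[0,T]$. For $t\in[t_k,t_{k+1})$, (3) and the choice of the $z_j$ give
$$L(x(t_k),y(t),\beta(y)(t))\ge\tfrac34\varepsilon.$$
Since $|x(t)-x(t_k)|\le r$, it follows that $(g\circ x)'\ge\varepsilon/2$ a.e. Therefore $g(x(T))\ge g(\xi)+\varepsilon T/2=0$, a contradiction. ∎

## References

[1] F. Ancona and A. Bressan. Patchy vector fields and asymptotic stabilization. *ESAIM Control Optim. Calc. Var.* 4 (1999), 445–471.

[2] P. Cardaliaguet. A differential game with two players and one target. *SIAM J. Control Optim.* 34 (1996), 1441–1460.

[3] J. J. Choi, D. Lee, B. Li, J. P. How, K. Sreenath, S. L. Herbert and C. J. Tomlin. A forward reachability perspective on control barrier functions and discount factors in reachability analysis. arXiv:2310.17180.

[4] F. H. Clarke, Yu. S. Ledyaev, E. D. Sontag and A. I. Subbotin. Asymptotic controllability implies feedback stabilization. *IEEE Trans. Automat. Control* 42 (1997), 1394–1407.

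[5] L. C. Evans and P. E. Souganidis. Differential games and representation formulas for solutions of Hamilton–Jacobi–Isaacs equations. *Indiana Univ. Math. J.* 33 (1984), 773–797.

[6] D. Hirsch, W. McEneaney, J. Fisac, C. Tomlin and S. Herbert. An update to the level set theorems in Hamilton–Jacobi reachability analysis. arXiv:2607.17435, 2026.

[7] N. N. Krasovskii and A. I. Subbotin. *Game-Theoretical Control Problems.* Springer, 1988.

[8] A. Platzer. Differential hybrid games. *ACM Trans. Comput. Log.* 18(3) (2017), Article 19; arXiv:1507.04943. Numbering follows the arXiv version.
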